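\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Bg}{Big}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\title{On the birational models of Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

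\begin{document}

\begin{abstract}
We prove that the minimal models of a Lagrangian fibration over an arbitrary quasi-projective base correspond to the chambers of a periodic hyperplane arrangement, modulo a product of affine Weyl groups. The hyperplane property holds for every projective morphism from a $\Q$-factorial terminal symplectic variety. As applications, we count models and show that the number of flops which make a divisor nef is independent of all choices.
\end{abstract}
\maketitle

\section{Introduction}

All varieties are complex and quasi-projective. We first fix the objects to be studied.

\begin{defn}
A normal variety is \emph{symplectic} if its smooth locus carries a symplectic form which extends to a regular $2$-form on a resolution \cite{Bea}. Let $X$ be symplectic of dimension $2n$. A \emph{Lagrangian fibration} is a projective surjective morphism $f:X\to B$ onto a normal variety whose fibres are connected of dimension $n$ and whose general fibre is Lagrangian. For smooth $X$, the condition on the dimension of the fibres follows from the others \cite{Mat00}.
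\end{defn}

\begin{defn}
Let $X$ be a $\Q$-factorial terminal symplectic variety and $X\to B$ a projective morphism. A \emph{model} of $X$ over $B$ is a $\Q$-factorial variety $X'$, projective over $B$, together with a birational map $X\dashrightarrow X'$ over $B$ which is an isomorphism in codimension one. Models are taken up to isomorphisms compatible with these maps.

We identify the real vector spaces $N^1(X'/B)$ and $N^1(X/B)$. Thus the ample cone $\Amp(X'/B)$ and its closure $\Nef(X'/B)$ lie in $N^1(X/B)$. We write $\Bg(X/B)$ for the big cone and $\Mov(X/B)$ for the interior of the movable cone.
\end{defn}

Matsushita proved that birational Lagrangian fibrations of projective symplectic manifolds have the same base, and he gave an example, due to Oguiso, in which the total space is changed by a flop \cite{Mat12}. We describe all the total spaces over a given base. The first result does not need a fibration.

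\begin{theorem}\label{general}
Let $X$ be a $\Q$-factorial terminal symplectic variety and $X\to B$ any projective morphism. There is a set of rational hyperplanes in $N^1(X/B)$, locally finite in $\Mov(X/B)$, whose chambers in $\Mov(X/B)$ are exactly the ample cones of the models of $X$ over $B$.
\end{theorem}

In other words, a wall between two ample cones never stops inside the movable cone. This determines the length of a sequence of flops.

\begin{corollary}\label{length}
In the situation of Theorem \ref{general}, let $x\in N^1(X/B)$ be nef on some model. Let $N$ be the number of hyperplanes of the arrangement which strictly separate $x$ from $\Amp(X/B)$. Then $N$ is finite. Every maximal sequence of flops of $x$-negative extremal rays starting from $X$ has exactly $N$ steps and ends with a model on which $x$ is nef.
\end{corollary}

For instance, the length of the sequence of flops in \cite[Proposition 2.1]{Mat12} depends only on the divisor.

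Now let $f:X\to B$ be a Lagrangian fibration and put $K=\C(B)$. The generic fibre $X_K$ is a torsor under an abelian variety $A$, and $A(K)$ acts on $N^1(X/B)$ through birational translations. Let $N_0\subset N^1(X/B)$ be the space of classes which are numerically trivial on a general fibre. A class is big if and only if it is ample on a general fibre. Hence $\Bg(X/B)$ is a union of affine spaces $x+N_0$.

Let $\cE$ be the finite set of components of the reducible divisors $f^{-1}(D)$, where $D$ runs over the prime divisors of $B$. By a theorem of Hwang and Oguiso recalled in Section 3, each $E\in\cE$ is ruled by a distinguished family of rational curves $\ell_E$ in the fibres of $f$. We will see that $E\cdot\ell_E<0$, so that we have a reflection
\begin{equation}\label{refl}
s_E(x)=x-2\,\frac{x\cdot\ell_E}{E\cdot\ell_E}\,E .
\end{equation}

\begin{theorem}\label{main}
Let $f:X\to B$ be a Lagrangian fibration of a $\Q$-factorial terminal symplectic variety, and let $W$ be the group generated by the $s_E$, $E\in\cE$.
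\begin{itemize}
\item[(1)] $W$ is a product of affine Weyl groups, one for each reducible divisor $f^{-1}(D)$. The cone $\overline{\Mov}(X/B)\cap\Bg(X/B)$ is a fundamental domain for $W$ on $\Bg(X/B)$.
\item[(2)] There is a set $\cH$ of rational hyperplanes, locally finite in $\Bg(X/B)$, such that $(w,X')\mapsto w(\Amp(X'/B))$ is a bijection
\[
W\times\{\text{models of $X$ over $B$}\}\longrightarrow\{\text{chambers of $\cH$ in $\Bg(X/B)$}\}.
\]
\item[(3)] The group $\Gamma$ generated by $W$ and $A(K)$ preserves $\cH$. The kernel $\Gamma_0$ of its action on $N_0$ has finite index. For every big class $x$, the group $\Gamma_0$ acts on $x+N_0$ cocompactly by translations, and every chamber meets $x+N_0$ in a bounded set.
\end{itemize}
\end{theorem}

For an elliptic surface, (1) recovers the affine Dynkin diagrams of Kodaira's fibres, and $\cH$ consists of the mirrors of $W$. In higher dimension, the other hyperplanes come from the fibres over subsets of codimension at least two. No classification of these fibres is needed.

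The following corollary counts the models. Its hypothesis holds for every Lagrangian fibration of a projective irreducible symplectic manifold \cite{Og}.

\begin{corollary}\label{count}
In the situation of Theorem \ref{main}, assume that $X_K$ has Picard number one. Let $\overline W$ be the finite image of $W$ in $GL(N_0)$. Let $A'\subset A(K)$ be the subgroup of finite index which acts trivially on $N_0$, and let $\Lambda\subset\Gamma_0$ be generated by $A'$ and $W\cap\Gamma_0$. For an integral ample class $x$, put
\[
M=\Bigl((x+N_0\otimes\C)\setminus\bigcup_{H\in\cH}H\otimes\C\Bigr)\Big/\Lambda .
\]
Then $M$ is the complement of a finite arrangement of translated subtori in an algebraic torus, and the number of $A'$-orbits of models is $|\chi(M)|/|\overline W|$.
\end{corollary}

\begin{example}
Let $S\to\mathbb P^1$ be an elliptic K3 surface whose Picard group is generated by a section $\sigma$ and a fibre $F$. Consider $X=\mathrm{Hilb}^nS\to\mathbb P^n$ with $n\ge2$, and let $2\delta$ be the Hilbert--Chow divisor. Here $\cH$ consists of those walls of Bayer and Macr\`\i\ \cite[Theorem 12.1]{BM} which contain $F$. They come from the Mukai vectors $(r,kF,s)$ with $rs\le1$ and $0\le r(n-1)-s\le n-1$. On the line of classes $\sigma-t\delta$ they are the points
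\[
t=k/b,\qquad k\in\mathbb Z,\quad 1\le b\le n .
\]
By \cite[Theorem 12.3]{BM}, the mirrors of $W$ are the half-integers. Thus the models correspond to the Farey intervals of order $n$ in $[0,1/2]$. The space $M$ is $\C^*$ minus the roots of unity of order at most $n$, and there are $\frac12\sum_{b\le n}\varphi(b)$ models.
\end{example}

\begin{remark}
Theorem \ref{general} was known in two situations. When $B$ is a point and $X$ is an irreducible symplectic manifold, it is due to Amerik--Verbitsky \cite{AV} and Mongardi \cite{Mon}, and the Weyl group is due to Markman \cite{Mar}. See \cite{LMP} for singular varieties. These works use the Beauville--Bogomolov form and the Torelli theorem, and Theorem \ref{main} can be deduced from them for such $X$. Neither tool is available for a general non-compact $X$.

When $X\to B$ is birational and $B$ is a symplectic cone, the result is due to Namikawa \cite{Na15}; see also \cite{BPW}. He also showed that it fails for general Gorenstein canonical singularities. Corollary \ref{count} is an affine analogue of Bellamy's formula in that setting \cite{Bel}.

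Our proof rests on Namikawa's theorem and on the solution of Kaledin's conjecture in \cite{XZG}. What we add is the passage from cones to arbitrary projective morphisms, and the affine structure in the Lagrangian case.
\end{remark}

\begin{remark}
Periodic arrangements are familiar as stability spaces of compactified Jacobians \cite{OS,KP}. Theorem \ref{main} produces one without any modular interpretation. The use of translations to control relative movable cones goes back to Kawamata \cite{Kaw}. Finiteness of minimal models for general Calabi--Yau fibre spaces is studied in \cite{LZ,Li}, and we claim no novelty for finiteness alone.
\end{remark}

\begin{remark}
The paper \cite{Mat12} was a step towards the existence problem for Lagrangian fibrations. The hyperk\"ahler SYZ conjecture has since been proved \cite{EM,OAI2}, as has the conjecture that the base is a projective space \cite{OAI1}. We do not use these results. We obtain nothing on the larger problem which remains after them, the classification of compact hyperk\"ahler manifolds.
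\end{remark}

\section{Proof of Theorem \ref{general}}

We list the results which we use.

\smallskip
(A) A symplectic variety $Z$ has rational Gorenstein singularities and is a finite union of symplectic leaves. Outside a subset of codimension four, it is locally the product of a Du Val or smooth surface and a manifold. It is terminal if and only if its singular locus has codimension at least four. See \cite{Bea,Kal,Na01}.

Let $\pi:X\to Z$ be a \emph{terminalization}, that is, a projective crepant birational morphism from a $\Q$-factorial terminal variety. Each exceptional prime divisor $E$ lies over a leaf of codimension two, along which $\pi$ is the minimal resolution. Let $\ell_E$ be a component of a general fibre of $E\to\pi(E)$. The components of this fibre form one orbit of a group of automorphisms of a Dynkin diagram. Hence $E\cdot\ell_E\in\{-1,-2\}$. For $E'\ne E$, the number $E'\cdot\ell_E$ is a non-negative integer, which vanishes if and only if $E\cdot\ell_{E'}$ does. We define $s_E$ on $N^1(X/Z)$ by \eqref{refl}.

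\smallskip
(B) In the situation of Theorem \ref{general}, the ample cones of distinct models are disjoint. Inside $\Bg(X/B)$, the nef cones of the models form a locally finite family with union $\overline{\Mov}(X/B)\cap\Bg(X/B)$. Each of them is locally defined there by finitely many curves, and its big classes are semiample. See \cite[Corollary 1.1.5, Theorem 3.9.1]{BCHM} and \cite{Kaw}. If $X\to B$ is birational, there are finitely many models and their nef cones are rational polyhedral.

\smallskip
(C) A symplectic variety $Z_0$ is \emph{conical} if it is affine, has a $\C^*$-action contracting it to a point $0$, and its symplectic form has positive weight. Every symplectic singularity is formally isomorphic to a conical one at its vertex \cite[Section 6]{XZG}. By Artin approximation \cite{Ar}, the two henselizations are isomorphic.

\smallskip
(D) Let $Z_0$ be conical and $Y\to Z_0$ a terminalization. The $\C^*$-action lifts to $Y$. The reflections $s_E$ generate a finite group $W_0$ acting on $N^1(Y/Z_0)$. There is a finite set $\cA$ of hyperplanes whose chambers are the cones $w(\Amp(Y'/Z_0))$, where $w\in W_0$ and $Y'$ is a terminalization. In particular $\cA$ is $W_0$-invariant. See \cite[Main Theorem and Remark 10]{Na15} and \cite[Theorem 1.1]{Na10}.

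\smallskip
The first step is the birational case.

\begin{proposition}\label{birational}
Let $\pi:X\to Z$ be a terminalization of a symplectic variety, and let $G$ be the group generated by the reflections $s_E$. Let $X'$ and $X''$ be terminalizations of $Z$, and let $H$ be the hyperplane spanned by a facet of $\Nef(X'/Z)$. Then $g(H)\cap\Amp(X''/Z)=\emptyset$ for every $g\in G$.
\end{proposition}

Since $\Q$-factoriality is not an \'etale local property, we have to compare class groups before applying (C) and (D). The next lemma is of a classical kind; compare \cite{Fl} and \cite[Expos\'e XI]{SGA2}.

\begin{lemma}\label{class}
Let $Z_0$ be conical and let $S$ be its henselization at $0$. Then $\Cl(Z_0)_\Q\to\Cl(S)_\Q$ is surjective.
\end{lemma}

\begin{proof}
A divisor on $S$ comes from a divisor $D$ on an \'etale neighbourhood $\phi:(U,u)\to(Z_0,0)$ with $\phi^{-1}(0)=\{u\}$. Using the map $Z_0\times\mathbb A^1\to Z_0$, $(p,t)\mapsto t\cdot p$, put
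\[
T=(Z_0\times\mathbb A^1)\times_{Z_0}U .
\]
Then $T$ is \'etale over $Z_0\times\mathbb A^1$. Its fibre $T_0$ at $t=0$ is $Z_0$, and $T\setminus T_0\cong U\times\C^*$. Let $\mathcal D$ be the closure of $D\times\C^*$, and let $D_0$ be its restriction to $T_0$. Put $\Delta=\mathcal D-\mathrm{pr}_1^*D_0$, where $\mathrm{pr}_1:T\to Z_0$ is the first projection.

By (A), there is $m>0$ such that $L=\cO_T(m\Delta)$ is invertible at all points of codimension at most two in $T_0$. The restriction of $L$ to the smooth locus of $T_0$ is trivial. By normality, it is trivial on the whole open subset of $T_0$ along which $L$ is invertible.

Suppose that this subset is not $T_0$, and let $\xi$ be a generic point of its complement. Let $P$ and $P_0$ be the punctured spectra of $\cO_{T,\xi}$ and $\cO_{T_0,\xi}$. On $P$ we have an exact sequence
\[
0\to L\xrightarrow{\ t\ }L\to\cO_{P_0}\to0 .
\]
The ring $\cO_{T_0,\xi}$ is Cohen--Macaulay of dimension at least three, so $H^1(P_0,\cO)=0$. Since $L$ is reflexive, $H^1(P,L)=H^2_\xi(L)$ is finitely generated by Grothendieck's finiteness theorem \cite[Expos\'e VIII]{SGA2}. Multiplication by $t$ is surjective on this module, so it vanishes.

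Hence $1\in H^0(P_0,\cO)$ lifts to a section of $L_\xi$. The divisor of this section does not meet $P_0$, so it is empty for dimension reasons. Thus $L$ is invertible at $\xi$, a contradiction.

Therefore $m\Delta$ is Cartier near $T_0$, and in particular at $(0,t,u)$ for general $t$. Restricting to $T_t\cong U$, we find that $D-\phi^*(t\cdot D_0)$ is $\Q$-Cartier at $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{birational}]
We have $H=C^\perp$ for a curve $C\subset X'$ lying over a point $z\in Z$. By (C), the henselization $S$ of $Z$ at $z$ is also the henselization of a conical variety $Z_0$ at $0$. We indicate base change to $S$ by a subscript. Let $Y$, $W_0$ and $\cA$ be as in (D).

The $\C^*$-action shows that every curve of $Y$ contracted in $Z_0$ is numerically equivalent to an effective cycle in the fibre over $0$. Let $\hat E$ be the normalization of an exceptional prime divisor of $Y$. The ring $H^0(\hat E,\cO)$ is a graded domain, finite over $\C[Z_0]$. Hence the fibre of $\hat E$ over $0$ is non-empty and connected, and $\hat E_S$ is irreducible. Together with Lemma \ref{class}, this shows that $\Cl(Y)_\Q\to\Cl(Y_S)_\Q$ is surjective. So every Weil divisor on $Y_S$ is $\Q$-Cartier, and its degrees on the curves over $0$ define a class in $N^1(Y/Z_0)$.

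The schemes $X_S$ and $Y_S$ are terminal and crepant over $S$, hence isomorphic in codimension one. A $\pi$-numerically trivial divisor is $\Q$-linearly trivial on $X_S$. Taking proper transforms therefore gives a linear map
\[
\rho:N^1(X/Z)\to N^1(Y/Z_0).
\]
Its image may lie in some members of $\cA$. We discard these and put
\[
\cA_z=\{\rho^{-1}(L)\mid L\in\cA,\ \operatorname{Im}\rho\not\subset L\}.
\]
The proposition follows from the next two claims.

\begin{claim}\label{faces}
No member of $\cA_z$ meets $\Amp(X''/Z)$, and $H\in\cA_z$.
\end{claim}

\begin{proof}
Take an ample divisor on $X''$, and let $D_0$ be a $\Q$-divisor on $Y$ which is $\Q$-linearly equivalent to its proper transform over $S$. For divisible $m$, the system $|mD_0|$ has no fixed component over $S$. Its fixed components over the affine variety $Z_0$ are exceptional, and every exceptional divisor meets $Y_S$. Thus $D_0$ is movable, and it is semiample on some terminalization $Y''$ of $Z_0$.

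The resulting morphism over $S$ is a small birational morphism $\mu:Y''_S\to X''_S$, and $\rho=\mu^*$. Among the curves over $0$, each class in $\rho(\Amp(X''/Z))$ vanishes exactly on those contracted by $\mu$. Hence $\rho(\Amp(X''/Z))$ lies in the relative interior of a single face $\Phi''$ of $\Nef(Y''/Z_0)$.

The cone $\Nef(Y''/Z_0)$ is a closed chamber of $\cA$. So a hyperplane $L\in\cA$ which meets the relative interior of $\Phi''$ contains $\Phi''$. It then contains $\operatorname{Im}\rho$, because $\Amp(X''/Z)$ is open. This proves the first assertion.

Apply the same construction to $X'$, obtaining $Y'$ and $\Phi'$. Choose a curve $\tilde C\subset Y'$ which maps onto $C$. If $x\in H\cap\Nef(X'/Z)$, then $\rho(x)\in\Phi'$ and $\rho(x)\cdot\tilde C=0$. On the other hand, $\tilde C$ is positive on the relative interior of $\Phi'$. Thus $\rho(x)$ lies in a proper face of $\Phi'$, and some $L\in\cA$ contains $\rho(x)$ but not $\Phi'$. Such an $L$ does not contain $\operatorname{Im}\rho$. The facet $H\cap\Nef(X'/Z)$ is therefore covered by the finitely many members of $\cA_z$, and $H$ is one of them.
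\end{proof}

\begin{claim}
The set $\cA_z$ is $G$-invariant.
\end{claim}

\begin{proof}
It is enough to find, for each exceptional prime divisor $E$ of $\pi$, an element $w\in W_0$ with $\rho\circ s_E=w\circ\rho$. Write $\rho(E)=\sum_{j\in J}E_j$, where the $E_j\subset Y$ correspond to the components of $E_S$. The set $J$ may be empty. Let $\ell_j$ and $s_j$ be the curve and the reflection attached to $E_j$.

The schemes $X_S$ and $Y_S$ agree over the points of codimension two of $S$. Hence $\rho(x)\cdot\ell_j=x\cdot\ell_E$ for all $x$ and all $j\in J$. In particular,
\[
\sum_{i\in J}E_i\cdot\ell_j=E\cdot\ell_E .
\]

If $E\cdot\ell_E=-2$, then (A) gives $E_i\cdot\ell_j=-2\delta_{ij}$, and we take $w=\prod_j s_j$.

If $E\cdot\ell_E=-1$, then (A) shows that the matrix $(E_i\cdot\ell_j)$ is a direct sum of blocks $(-1)$ and $\left(\begin{smallmatrix}-2&1\\1&-2\end{smallmatrix}\right)$. For a block $\{j\}$ of the first kind, $s_j$ adds $2(x\cdot\ell_E)E_j$ to $\rho(x)$. For a block $\{i,j\}$ of the second kind, $s_is_js_i$ adds $2(x\cdot\ell_E)(E_i+E_j)$. We take for $w$ the product of these commuting elements.
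\end{proof}

This proves Proposition \ref{birational}.
\end{proof}

We return to an arbitrary base. Near a big class, the nef cones are governed by a birational contraction.

\begin{lemma}\label{local}
Let $x\in\overline{\Mov}(X/B)\cap\Bg(X/B)$. There is a symplectic variety $Z$, projective over $B$, with the following properties.
\begin{itemize}
\item[(1)] The models $X'$ on which $x$ is nef are the terminalizations of $Z$, and $x$ is the pull back of a class on $Z$ which is ample over $B$.
\item[(2)] Let $r:N^1(X/B)\to N^1(X'/Z)$ be the natural surjection. In a neighbourhood of $x$, we have $\Nef(X'/B)=r^{-1}\Nef(X'/Z)$ for all these models.
\item[(3)] The class $x$ lies in $\Mov(X/B)$ if and only if $X'\to Z$ is small.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be the ample model of $x$. It is a crepant birational contraction of each model on which $x$ is nef, which gives (1). By (B), near $x$ the cone $\Nef(X'/B)$ is defined by finitely many curves orthogonal to $x$. These are contracted in $Z$, which gives (2).

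If $X'\to Z$ is small, every class is movable over $Z$. The nef cones in (2) then cover a neighbourhood of $x$. If $X'\to Z$ contracts a divisor $E$, then $\ell_E$ is a non-zero linear form which is non-negative on $\Mov(X/B)$ and vanishes at $x$. This proves (3).
\end{proof}

\begin{lemma}\label{glue}
Let $\Sigma$ be a subset of an open convex set $\Omega$ in a real vector space. Assume that every point of $\Omega$ has a neighbourhood in which $\Sigma$ coincides with a finite union of hyperplanes. Then $\Sigma$ is a locally finite union of hyperplane sections of $\Omega$.
\end{lemma}

\begin{proof}
For a hyperplane $H$, consider the set of points of $H\cap\Omega$ near which $H$ is contained in $\Sigma$. This set is open. It is also closed: near a limit point, an open piece of $H$ is covered by the finitely many hyperplanes describing $\Sigma$, so $H$ is one of them. Since $H\cap\Omega$ is connected, the set is empty or equal to $H\cap\Omega$.
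\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\Sigma\subset\Mov(X/B)$ be the complement of the union of the ample cones. Take $x\in\Mov(X/B)$, and let $Z$ and $r$ be as in Lemma \ref{local}. Near $x$, the set $\Sigma$ is contained in the finitely many hyperplanes $r^{-1}(H)$, where $H$ is spanned by a facet of some $\Nef(X'/Z)$. By Proposition \ref{birational}, these hyperplanes meet no ample cone near $x$. So $\Sigma$ is their union near $x$, and Lemma \ref{glue} applies. The ample cones are open, connected and disjoint, so they are the chambers.
\end{proof}

\begin{proof}[Proof of Corollary \ref{length}]
For a model $X'$, let $I(X')$ be the set of hyperplanes which strictly separate $x$ from $\Amp(X'/B)$. Let $x$ be nef on $X^+$. Every member of $I(X')$ meets a fixed segment joining $\Amp(X'/B)$ to $\Amp(X^+/B)$. Hence $I(X')$ is finite.

If $x$ is nef on $X'$, then $I(X')$ is empty. Otherwise the segment from a general ample class to $x$ leaves $\Amp(X'/B)$ at a point of $\Mov(X/B)$ in the relative interior of a facet. The hyperplane of this facet belongs to $I(X')$. By Lemma \ref{local}, the facet defines a small $x$-negative extremal contraction.

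Finally, let $X'\dashrightarrow X''$ be the flop of any such contraction. Near the pull back of an ample class from the contracted variety, the two nef cones are opposite half-spaces. So exactly one hyperplane $H$ separates the two ample cones, and $x$ lies strictly on the side of $X''$. Thus $H\in I(X')$ and $I(X'')=I(X')\setminus\{H\}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section, $f:X\to B$ is a Lagrangian fibration as in Theorem \ref{main}. We write $\Bg$ and $\Mov$ for the cones of $X$ over $B$. Since $f$ is equidimensional and $X$ is $\Q$-factorial, $B$ is $\Q$-factorial. Moreover, every prime divisor of $X$ which does not dominate $B$ dominates a prime divisor of $B$.

\begin{lemma}\label{codimone}
For every model $X'$ there is a closed subset of $B$ of codimension at least two outside which $X$ is smooth and $X\dashrightarrow X'$ is an isomorphism.
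\end{lemma}

\begin{proof}
Let $Z$ be a model, or a small contraction of a model over $B$. Then $Z$ is terminal, so its singular locus is a union of symplectic leaves of dimension $2m\le2n-4$. Local functions on $B$ Poisson commute on $Z$, and hence on each leaf. The image in $B$ of such a leaf therefore has dimension at most $m\le n-2$.

Since $\Mov$ is connected, (B) and Lemma \ref{local} join $X$ to $X'$ by a finite chain of models in which consecutive members are small over a common $Z$. Such a pair is isomorphic over the smooth locus of $Z$.
\end{proof}

Let $D\subset B$ be a prime divisor with $f^*D=\sum_{i=0}^km_iE_i$ and $k\ge1$. Let $b\in D$ be a general point. By Lemma \ref{codimone}, we can apply \cite[Theorem 1.3, Propositions 2.2 and 2.3]{HO}, which gives the following.

\smallskip
(E) The normalization $\hat F$ of each component $F$ of $f^{-1}(b)$ is a $\mathbb P^1$-bundle over its Albanese variety, which has dimension $n-1$. Hamiltonian flows define an action of $\C^{n-1}$ on $f^{-1}(b)$, and the induced action on $\mathrm{Alb}(\hat F)$ is transitive. The normalization $\hat E_i$ of $E_i$ is smooth near its fibre over $b$.

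\smallskip
We let $\ell_i=\ell_{E_i}$ be the image of a general Albanese fibre, for $F\subset E_i$. It is the only rational curve in a fibre of $f$ through a general point of $E_i$. Thus these curves form one family. By Lemma \ref{codimone}, their class is the same on every model.

\begin{lemma}\label{cartan}
We have $E_i\cdot\ell_i\in\{-1,-2\}$. Put $\lambda_i=-2\ell_i/(E_i\cdot\ell_i)$. Then $(-E_j\cdot\lambda_i)_{i,j}$ is an indecomposable generalized Cartan matrix of affine type.
\end{lemma}

\begin{proof}
Let $i\ne j$. Then $E_j\cdot\ell_i\ge0$, with equality if $E_i\cap E_j$ does not dominate $D$. Suppose that it does. Then some component $F\subset E_i$ of $f^{-1}(b)$ meets $E_j$. The preimage of $F\cap E_j$ in $\hat F$ is $\C^{n-1}$-invariant, so it meets every Albanese fibre. Hence $E_j\cdot\ell_i>0$, and in the same way $E_i\cdot\ell_j>0$.

Since $f^{-1}(b)$ is connected, the matrix $(E_j\cdot\ell_i)$ is indecomposable. The relation $\sum_jm_jE_j\cdot\ell_i=0$ now gives $E_i\cdot\ell_i<0$. Adjunction gives
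\[
E_i\cdot\ell_i=(K_{\hat E_i}+\text{conductor})\cdot\ell_i\ge-2 .
\]
So $(-E_j\cdot\lambda_i)$ is an indecomposable generalized Cartan matrix. It annihilates the positive vector $(m_j)$, hence it is of affine type \cite[Theorem 4.3]{Kac}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Keep the notation above. The transposed Cartan matrix is also affine. So there are $n_i>0$ such that $c_D=\sum n_i\lambda_i$ is orthogonal to every $E_j$. The class $c_D$ is non-negative on all other prime divisors and positive on ample classes. Hence $c_D>0$ on $\Bg$. Since $\Bg$ is stable under translation by $N_0$, we also get $c_D|_{N_0}=0$.

Let $V_D\subset N_0$ be the span of the $E_j$. We have $\sum m_jE_j=0$ in $N^1(X/B)$, and the Cartan matrix has corank one. For $x\in\Bg$, the map $y\mapsto(y\cdot\lambda_i)_i$ therefore identifies $x+V_D$ with the affine space
\[
\Bigl\{(u_0,\dots,u_k)\Bigm|\sum n_iu_i=c_D\cdot x\Bigr\}.
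\]
On this space, the $s_{E_i}$ generate the standard action of an affine Weyl group $W_D$ at positive level \cite[Proposition 3.12 and Chapter 6]{Kac}. The simplex $\{u_i\ge0\}$ is a fundamental domain, and the translations in $W_D$ span $V_D$.

For $D'\ne D$, the space $V_{D'}$ is orthogonal to the curves $\ell_i$. Thus $W=\prod_DW_D$, and
\[
\mathcal C=\{x\in\Bg\mid x\cdot\ell_E\ge0\text{ for all }E\in\cE\}
\]
is a fundamental domain whose translates are locally finite in $\Bg$. The stabilizer $W_x$ of a point $x\in\mathcal C$ is finite and is generated by the $s_E$ with $x\cdot\ell_E=0$. Since the curves $\ell_E$ cover $E$, we have $\overline{\Mov}\cap\Bg\subset\mathcal C$.

\begin{claim}\label{exceptional}
Let $x\in\overline{\Mov}\cap\Bg$, and let $\pi:X'\to Z$ be as in Lemma \ref{local}. The exceptional prime divisors of $\pi$ are the $E\in\cE$ with $x\cdot\ell_E=0$. For these divisors, the curves $\ell_E$ of {\rm (A)} and {\rm (E)} agree.
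\end{claim}

\begin{proof}
If $E\in\cE$ and $x\cdot\ell_E=0$, then $\pi$ contracts $E$. Conversely, let $E$ be exceptional. Since $x$ is ample on a general fibre, $E$ does not dominate $B$. So it dominates a prime divisor $D$. The divisor $E$ is negative on the curve defined in (A), hence $f^{-1}(D)$ is reducible. That curve is a rational curve in a fibre through a general point of $E$. By Lemma \ref{codimone}, it is the curve defined by (E).
\end{proof}

By the claim and Lemma \ref{local}(3), the interior of $\mathcal C$ contains no boundary point of $\Mov$. This interior is connected and contains $\Amp(X/B)$. Therefore $\mathcal C=\overline{\Mov}\cap\Bg$.

\smallskip
(2) By (1) and (B), the cones $w(\Amp(X'/B))$ are pairwise disjoint, and their closures form a locally finite covering of $\Bg$. Let $\Sigma\subset\Bg$ be the complement of their union. We check the hypothesis of Lemma \ref{glue}. By $W$-invariance, it is enough to do so at a point $x\in\mathcal C$.

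Let $Z$ and $r$ be as in Lemma \ref{local}. By Claim \ref{exceptional}, the map $r$ is equivariant for a surjection from $W_x$ onto the group $G$ of Proposition \ref{birational}. In a small $W_x$-invariant neighbourhood of $x$, our cones are thus the sets
\[
r^{-1}\bigl(g(\Amp(X'/Z))\bigr),
\]
where $g\in G$ and $X'$ is a terminalization of $Z$. So $\Sigma$ is contained there in the finitely many rational hyperplanes $r^{-1}(g(H))$, where $H$ is spanned by a facet of a nef cone over $Z$. By Proposition \ref{birational}, these hyperplanes meet none of the cones. Hence $\Sigma$ is their union near $x$. Lemma \ref{glue} gives $\cH$, which we take to consist only of hyperplanes meeting $\Bg$.

\smallskip
(3) For $a\in A(K)$, the translation $\tau_a:X\dashrightarrow X$ is an isomorphism in codimension one, because $X$ is terminal and $K_X\sim0$. So it permutes the models. By Lemma \ref{codimone}, it also permutes the pairs $(E,\ell_E)$. Thus it normalizes $W$, and $\Gamma$ preserves $\cH$.

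Put $V=\bigoplus_DV_D$, and let $V'\subset N_0$ be the subspace orthogonal to all $\ell_E$. Since every $c_D$ vanishes on $N_0$, we have $N_0=V\oplus V'$. Both summands are $\Gamma$-invariant.

A divisor which is linearly trivial on $X_K$ has its class in $V$. Translations act trivially on $\Pic^0(X_K)$, so $\Gamma$ acts trivially on $N_0/V\cong V'$. On $V$, the group $W$ acts through a finite group, and $A(K)$ permutes the finite spanning set $\cE$. Hence $\Gamma_0$ has finite index in $\Gamma$.

An element $\gamma\in\Gamma_0$ acts trivially on $N_0$ and on $N^1(X/B)/N_0$. So it acts on $x+N_0$ as the translation by $\gamma x-x$. Cocompactness is the following claim.

\begin{claim}\label{span}
For $x\in\Bg$, the vectors $\gamma x-x$ with $\gamma\in\Gamma_0$ span $N_0$.
\end{claim}

\begin{proof}
The translations in $W$ span $V$. Represent $x$ by an $\R$-divisor. The map $a\mapsto(\tau_a^*x-x)|_{X_K}$ is induced by an element
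\[
\phi_x\in\mathrm{Hom}(A,\Pic^0_{X_K/K})\otimes\R .
\]
Let $h$ be an ample divisor. Since $x|_{X_K}$ is ample, the element $\phi_h^{-1}\phi_x$ of $\mathrm{End}(A)\otimes\R$ has positive eigenvalues, so it is invertible. Hence $\phi_x$ maps $A(K)\otimes\R$ onto $\Pic^0(X_K)\otimes\R$. A multiple of each $a\in A(K)$ acts through $\Gamma_0$. The corresponding vectors therefore span $N_0/V$.
\end{proof}

It remains to prove boundedness. Suppose that a chamber contains a ray $y+\R_{\ge0}p$ with $p\in N_0$. Applying an element of $W$, we may assume that the chamber is $\Amp(X'/B)$.

If some $H\in\cH$ did not contain $p$, it would cut $y+N_0$ in an affine hyperplane transversal to $p$. By Claim \ref{span}, a $\Gamma_0$-translate of this hyperplane would meet the ray, which is impossible. So $p$ lies in every member of $\cH$, and the whole line $y+\R p$ lies in the chamber. Then $p$ and $-p$ are both nef on $X'$ over $B$, hence $p=0$. An unbounded convex set contains a ray, so the proof is complete.
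\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Put $\mathbb E=x+N_0$ and $d=\dim N_0$. By hypothesis, $\Bg=\R_{>0}\cdot\mathbb E$. By Theorem \ref{main}, the arrangement $\cH$ cuts $\mathbb E$ into polytopes. The proof of Claim \ref{span} shows that $\Lambda$ acts on $\mathbb E$ as a lattice of translations of rank $d$. Since $\cH$ is rational and locally finite, $M$ has the stated form.

Distinct members of $\cE$ have distinct classes, so $A'$ fixes each of them and commutes with $W$. Let $\nu$ be the number of $A'$-orbits of models. By Theorem \ref{main}(2), the number of $\Lambda$-orbits of chambers is $\nu\,|\overline W|$.

We conclude with the usual count for toric arrangements; compare \cite{ERS}. Consider the real part map $M\to\mathbb E/\Lambda$. Over an open face $\Phi$ of the subdivision, its fibre is a disjoint union of open $d$-dimensional cones, one for each chamber $C$ with $\Phi\subset\overline C$. Additivity of the compactly supported Euler characteristic gives
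\[
\chi(M)=(-1)^d\sum_{C\bmod\Lambda}\ \sum_{\Phi\subset\overline C}(-1)^{\dim\Phi}=(-1)^d\,\nu\,|\overline W| ,
\]
because each $\overline C$ is a compact polytope.
\end{proof}

\end{document}
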